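\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\H{\mathcal H}
\def\S{\mathcal S}
\def\U{\mathcal U}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Gaussian decay along discrete sets and uniqueness for NLS]{On Gaussian decay along discrete sets and uniqueness pairs for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how dense two sets must be so that no nontrivial solution of a nonlinear Schr\"odinger equation vanishes on them at two different times. In every dimension, and for every gauge-invariant polynomial nonlinearity, the critical exponents are those of the Fourier transform. On the line, for example, $\{\pm n^\alpha\}$ and $\{\pm n^\beta\}$ form a uniqueness pair if $\alpha+\beta<1$ and do not if $\alpha+\beta>1$.

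Behind this lies a transfer principle: Gaussian decay on such sets implies Gaussian decay everywhere, with an arbitrarily small loss in the rate. In particular, the sharp dynamical Hardy uncertainty principle, for these equations and for nonlinear harmonic oscillators, need only be tested on discrete sets. The main step shows that the solution is analytic along a pseudoconformal vector field tangent to both time slices.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical Background}
A function and its Fourier transform cannot both be very small. In Hardy's theorem \cite{Hardy}, smallness means Gaussian decay. In Morgan's \cite{Morgan}, it means decay like $e^{-a|x|^p}$ and $e^{-b|\xi|^q}$ with conjugate exponents. Throughout the paper, $1<p,q<\infty$.

The free Schr\"odinger propagator is a Fourier transform placed between two chirps, so both theorems are statements about a solution at two times. Escauriaza, Kenig, Ponce and Vega proved that they survive the addition of a potential; see \cite[Theorem 1]{EKPV1} and \cite[Corollary 1]{EKPV2}.

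\begin{theoremA}
Let $u\in C([0,T];L^2(\R^d))$ solve $i\partial_tu+\Delta u+Vu=0$, where $V$ is complex valued and bounded and $\|V\|_{L^1([0,T];L^\infty(|x|>R))}\to0$ as $R\to\infty$. Suppose that $e^{a|x|^p}u(0)$ and $e^{b|x|^q}u(T)$ belong to $L^2$, with $a,b>0$ and $1/p+1/q=1$. Then $u\equiv0$ if $p=2$ and $16T^2ab>1$, or if $p\ne2$ and $a^{1/p}b^{1/q}$ exceeds a constant depending on $p,d,T$.
\end{theoremA}

Kulikov, Oliveira and Ramos \cite{KOR} applied these ideas to the harmonic oscillator. They also showed that Gaussian decay in the mean gives pointwise Gaussian decay with an arbitrarily small loss. The endpoint questions they raised were taken up in \cite{RR,ST}. Their introduction recalls a basic problem of the nonlinear theory: to find the subsets of space-time that determine a solution.

For the Fourier transform, very small sets suffice. Radchenko and Viazovska \cite{RV} recovered an even Schwartz function from its values, and those of its transform, at the square roots of the integers. Ramos and Sousa \cite{RS} then studied other powers of the integers. Kulikov, Nazarov and Sodin \cite{KNS} found the threshold. Let $1/p+1/q=1$, and let $(\lambda_j)$, $(\mu_j)$ be increasing sequences that are unbounded in both directions. If
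\[
|\lambda_j|^{p-1}(\lambda_{j+1}-\lambda_j)\quad\text{and}\quad|\mu_j|^{q-1}(\mu_{j+1}-\mu_j)
\]
have upper limits less than $1/2$, then a Schwartz function with $f(\lambda_j)=\widehat f(\mu_j)=0$ vanishes. If their lower limits exceed $1/2$, it need not. Higher dimensions are treated in \cite{Adve}, and a discrete version of Hardy's theorem in \cite{Lysen}.

Kehle and Ramos \cite{KR} began the study of the nonlinear analogue. They proved uniqueness for zero sets that accumulate very rapidly at infinity and, in dimension $d\ge2$, have codimension one. Recently Jensen, Pilod and Ramos \cite{JPR} returned to the problem on the line, for the cubic equation and for Gevrey potentials. They show that the solution is a Schwartz function, convert its zeros into rapid decay, and conclude with the Morgan case of Theorem A. We keep this outline and replace the middle step. To our knowledge, the full linear range of exponents has not been reached before for a nonlinear equation, and nothing was known for discrete sets when $d\ge2$.

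\subsection{Main results}
We consider
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=\sum_{k=1}^{k_*}\kappa_k(t)|u|^{2k}u\qquad\text{on }[0,T]\times\R^d,
\end{equation}
where $d\ge1$ and the $\kappa_k$ are complex valued and real analytic on $[0,T]$. We assume nothing about signs, integrability or the size of the solution. Put $m_0=\lfloor d/2\rfloor+1$. Elements of $H^{m_0}$ are continuous, and on the line $H^{m_0}$ is the energy space.

\begin{theorem}\label{thm:unique}
Let $u\in C([0,T];H^{m_0})$ solve \eqref{NLS}, and let $\Lambda,M\subset\R^d$ satisfy
\[
\dist(x,\Lambda)=O(|x|^{1-p}),\qquad\dist(x,M)=O(|x|^{1-q})\qquad(|x|\to\infty),
\]
with $1/p+1/q<1$. If $u(0)=0$ on $\Lambda$ and $u(T)=0$ on $M$, then $u\equiv0$. For $u\in C([0,T];\S)$ the same holds when $1/p+1/q=1$, with $o$ in place of $O$.
\end{theorem}

The exponents cannot be improved for any equation of the form \eqref{NLS}.

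\begin{theorem}\label{thm:sharp}
Let $1/p+1/q=1$, and let $\Lambda,M\subset\R^d$ be locally finite sets such that
\[
|\lambda|^{p-1}\dist(\lambda,\Lambda\setminus\{\lambda\})\to\infty,\qquad|\mu|^{q-1}\dist(\mu,M\setminus\{\mu\})\to\infty
\]
as $\lambda\in\Lambda$ and $\mu\in M$ tend to infinity. Then \eqref{NLS} has a nonzero solution in $C([0,T];H^{m_0})$ with $u(0)=0$ on $\Lambda$ and $u(T)=0$ on $M$.
\end{theorem}

For $0<\alpha<1$ let $\Lambda_\alpha=\{|n|^{\alpha-1}n:n\in\Z^d\setminus\{0\}\}$. Near a point $x$, the mesh and the separation of this set are both comparable to $|x|^{1-1/\alpha}$. The two theorems therefore give the following.

\begin{corollary}
Let $0<\alpha,\beta<1$. If $\alpha+\beta<1$, the only solution of \eqref{NLS} in $C([0,T];H^{m_0})$ that vanishes on $\{0\}\times\Lambda_\alpha$ and on $\{T\}\times\Lambda_\beta$ is zero. If $\alpha+\beta>1$, there is a nonzero one.
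\end{corollary}

Theorem \ref{thm:unique} comes from a nonlinear and discrete counterpart of the passage from mean decay to pointwise decay in \cite{KOR}.

\begin{theorem}\label{thm:transfer}
Let $1/p+1/q=1$, $\dist(x,\Lambda)=o(|x|^{1-p})$ and $\dist(x,M)=o(|x|^{1-q})$. Let $u\in C([0,T];\S)$ solve \eqref{NLS}, and suppose that for some $a,b>0$
\begin{equation}\label{samples}
|u(0,\lambda)|\le Ce^{-a|\lambda|^p}\quad(\lambda\in\Lambda),\qquad|u(T,\mu)|\le Ce^{-b|\mu|^q}\quad(\mu\in M).
\end{equation}
Then, for every $\eps>0$ and all $x\in\R^d$,
\[
|u(0,x)|\le C_\eps e^{-(1-\eps)a|x|^p},\qquad|u(T,x)|\le C_\eps e^{-(1-\eps)b|x|^q}.
\]
\end{theorem}

Since the loss is arbitrarily small, the sharp Hardy threshold is preserved.

\begin{corollary}\label{cor:hardy}
Let $\Lambda$ and $M$ be as in Theorem \ref{thm:transfer}, with $p=q=2$. A solution $u\in C([0,T];\S)$ satisfying \eqref{samples} is zero in each of the following cases:
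\begin{enumerate}
\item $u$ solves \eqref{NLS} and $16T^2ab>1$;
\item $u$ solves $i\partial_tu+\Delta u-|x|^2u=\kappa|u|^{2k}u$ with $\kappa\in\C$ and an integer $k\ge1$, $T<\pi/2$, and $4ab\sin^2(2T)>1$.
\end{enumerate}
\end{corollary}

Here is the idea of the proof. Estimates for $\partial_x^nu$ cannot be expected to give more than analyticity in a strip, because nonlinear solutions have complex singularities. For a function analytic in a strip, zeros at spacing $|x|^{1-p}$ force only the decay $e^{-c|x|^{p-1}}$, which is a full power short.

We use instead, for $T=1$, the operator
\begin{equation}\label{Z}
Z=2t(1-t)\partial_t+(1-2t)\Big(x\cdot\nabla+\frac d2\Big)+\frac i2|x|^2,
\end{equation}
together with the rotations. It is of first order, so it obeys a Leibniz rule. It is tangent to the slices $t=0$ and $t=1$, where it generates dilations up to a chirp. Analyticity along $Z$ thus means analyticity in a sector, and there the zeros do force the decay $e^{-c|x|^p}$. Finally, $Z$ corresponds to the product $x_0\cdot x_1$ of the positions of a free particle at the two times. Young's inequality $|x_0\cdot x_1|\le|x_0|^p+|x_1|^q$ then lets us close the estimates exactly when $1/p+1/q=1$.

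Several ingredients have predecessors. Trading zeros for Poincar\'e inequalities is the method of \cite{KNS}. Pseudoconformal fields are a classical tool for analytic smoothing \cite{BHK,HK}, and dilations underlie Hedenmalm's proof of Beurling's theorem \cite{Hedenmalm}. The phase space splitting in Lemma \ref{lem:split} is in the spirit of \cite{SVW}. Analyticity is derived from observability in \cite{LL}, in a different setting.

The structure of the article is as follows:
\begin{itemize}
\item \textbf{Section 2} contains the sampling inequalities and a linear estimate involving two times.
\item \textbf{Section 3} proves Theorem \ref{thm:transfer}, Theorem \ref{thm:unique} and Corollary \ref{cor:hardy}.
\item \textbf{Section 4} proves Theorem \ref{thm:sharp} and states what remains open.
\end{itemize}

\section{Main Lemmas}
We write $\|\cdot\|$ for the $L^2$ norm, $\jb x=(1+|x|^2)^{1/2}$ and $D=-i\nabla$. By scaling we take $T=1$. Fix $m=d+1$ and define $\H$ by
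\[
\|f\|_\H^2=\sum_{|\nu|+|\nu'|\le m}\|x^\nu\partial^{\nu'}f\|^2.
\]
By Sobolev embedding, $\H$ is an algebra. The operators $e^{\pm i|x|^2/4}$ and $e^{it\Delta}$, $|t|\le1$, are uniformly bounded on $\H$, because conjugation by them preserves the span of the $x_j$ and $\partial_j$.

We call the operators
\[
\gamma_0=x\cdot\nabla+d/2,\qquad\gamma_{ij}=x_i\partial_j-x_j\partial_i\quad(i<j)
\]
\emph{letters}. For a word $W$ in these letters, $\gamma_W$ is the corresponding product. The symbol $\gamma^nf$ denotes the family $(\gamma_Wf)_{|W|=n}$, and its norms are taken in $\ell^2$ with respect to $W$.

The substitution $g(y,\omega)=e^{dy/2}f(e^y\omega)$ is unitary from $L^2(\R^d)$ to $L^2(\R\times S^{d-1})$, and it turns $\gamma_0$ into $\partial_y$. The operator $\Theta=(-\sum\gamma_{ij}^2)^{1/2}=(-\Delta_{S^{d-1}})^{1/2}$ commutes with all letters. For an interval $I$, let $\|\cdot\|_I$ be the norm of $L^2(I\times S^{d-1})$, and put
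\begin{equation}\label{Nn}
N_n(I)^2=\|\gamma^ng\|_I^2=\sum_{j=0}^n\binom nj\|\partial_y^j\Theta^{n-j}g\|_I^2.
\end{equation}
We write $I^\sigma$ for the $\sigma$-neighbourhood of $I$. We shall use cutoffs $0\le\chi\le1$, equal to $1$ on $I$ and supported in $I^\sigma$, with $|\chi^{(j)}|\le(Cn/\sigma)^j$ for $j\le n$; see \cite[Section 1.4]{Hormander}.

\begin{lemma}\label{lem:net}
Let $G\in H^s$ be a compactly supported function on $\R^d$ or on $\R\times S^{d-1}$, with $s\ge m_0$, and let $0<h\le1/4$. Suppose that every point of $\supp G$ is within distance $h$ of a point where $|G|\le\eta$. Then, with $C=C(d)$,
\[
\|G\|\le(Ch)^s\|(-\Delta)^{s/2}G\|+C\eta|\supp G|^{1/2}.
\]
\end{lemma}

\begin{proof}
Cover the space by balls $B$ of radius $h$ with bounded overlap. If $B$ meets $\supp G$, the Sobolev and Poincar\'e inequalities on $3B$ give
\[
\int_B|G|^2\le2\eta^2|B\cap\supp G|+C\sum_{j=1}^{m_0}h^{2j}\int_{3B}|\nabla^jG|^2.
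\]
We sum over $B$ and use $\|\nabla^jG\|\le C\sum_{l=1}^j\|(-\Delta)^{l/2}G\|$. By H\"older's inequality for the spectral measure,
\[
\|G\|\le C\eta|\supp G|^{1/2}+C\sum_{j=1}^{m_0}\rho^j\|G\|,\qquad\rho^s=h^s\frac{\|(-\Delta)^{s/2}G\|}{\|G\|}.
\]
If $\rho$ is below a small constant $c(d)$, the last sum can be absorbed. Otherwise $\|G\|\le(h/c)^s\|(-\Delta)^{s/2}G\|$.
\end{proof}

In the next lemma it is essential that the constants do not depend on $n$.

\begin{lemma}\label{lem:local}
Let $g$ be smooth on $\R\times S^{d-1}$, let $|I|\le3$, and let $n\ge m$.
\begin{enumerate}
\item[(i)] Let $0<\sigma\le1$. Suppose that each point of $I^\sigma\times S^{d-1}$ is within $h\le1/4$ of a set $P$, and that $|g|\le\eta$ on $P\cap(I^\sigma\times S^{d-1})$. Then, with $C=C(d,\sigma)$,
\[
N_0(I)\le(Ch)^nn!\sum_{j=0}^n\frac{N_j(I^\sigma)}{j!}+C\eta.
\]
\item[(ii)] For $\Omega\ge n$ we have, with $C=C(d)$,
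\[
\Omega N_{n-1}(I)\le CN_n(I^1)+(C\Omega)^nN_0(I^1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{lem:net} to $G=\chi(y)g$ with $s=n$. By \eqref{Nn} and the Leibniz rule,
\[
\|(-\Delta)^{n/2}G\|=\|\gamma^nG\|\le\sum_j\binom nj(Cn)^{n-j}N_j(I^\sigma).
\]
It remains to note that $\binom nj(Cn)^{n-j}\le e^{Cn}n!/j!$.

(ii) Fix a nonzero Schwartz function $\varphi\ge0$ on $\R$ with spectrum in $[-1,1]$. Let $\chi$ be a cutoff as above, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $k(y)=c\,\Omega\varphi(\Omega y)\chi(y)$, where $c\approx1$ is chosen so that $\int k=1$. Then $\int|y|k\le C/\Omega$. Bernstein's inequality and $\Omega\ge n$ give $\|k^{(j)}\|_{L^1}\le C(C\Omega)^j$ for $j\le n$.

Let $\Pi$ be convolution with $k$ in $y$, composed with the spectral projection onto $\{\Theta\le\Omega\}$. For $F=\gamma_Wg$ with $|W|=n-1$,
\[
\|F-\Pi F\|_I\le\Omega^{-1}\|\Theta F\|_I+C\Omega^{-1}\|\partial_yF\|_{I^1}.
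\]
The $\ell^2$ norm of the right side over $W$ is at most $C\Omega^{-1}N_n(I^1)$. On the other hand, $\Pi$ commutes with the letters. Applying \eqref{Nn} to $\Pi g$, with the $y$-derivatives placed on $k$, gives $\|\Pi\gamma^{n-1}g\|_I\le C(C\Omega)^{n-1}N_0(I^1)$.
\end{proof}

\begin{lemma}\label{lem:sampling}
Let $\dist(x,\Lambda)=o(|x|^{1-p})$, and let $f\in\S$ satisfy $|f(\lambda)|\le Ce^{-a|\lambda|^p}$ on $\Lambda$, where $a>0$. Put $F_n=\|\gamma^nf\|_\H$.
\begin{enumerate}
\item[(i)] For each $\eps>0$ there is $C_\eps$ such that, for all $n\ge m$,
\[
\|\jb x^p\gamma^{n-1}f\|_\H\le\eps F_n+C_\eps\,n!\sum_{j<n}\frac{F_j}{j!}+C_\eps^n\,n!.
\]
\item[(ii)] If $F_n\le K^{n+1}n!$ for all $n$, then $e^{a'|x|^p}f\in L^2$ for every $a'<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $k\ge0$ let $I_k=[k,k+1]$, and let $|\cdot|_k$ be the $\H$ norm with all integrals restricted to $\{\log|x|\in I_k\}$. The letters are first order operators with linear coefficients, and conversely $|x|^2\partial_i=x_i\,x\cdot\nabla+\sum_jx_j(x_j\partial_i-x_i\partial_j)$. Hence
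\begin{equation}\label{equiv}
|\gamma^nf|_k\approx\sum_{l=0}^me^{k(m-2l)}N_{n+l}(I_k),
\end{equation}
with constants depending only on $d$.

For large $k$, the hypothesis of Lemma \ref{lem:local}(i) holds on $I_k^2\times S^{d-1}$ with $h_k=o(e^{-pk})$ and $\eta_k\le C\exp(-ce^{pk})$. Fix $\delta\in(0,1)$ and let $\Omega_k=e^{pk}/\delta$, so that $\Omega_kh_k\to0$. Apply part (ii) of that lemma on $I_k$ and then part (i) on $I_k^1$. We find $k_0=k_0(\delta)\ge2$ such that, for $k\ge k_0$ and $m\le r\le\Omega_k$,
\[
e^{pk}N_{r-1}(I_k)\le C\delta N_r(I_k^2)+2^{-r}r!\sum_{j<r}\frac{N_j(I_k^2)}{j!}+C(C\Omega_k)^r\eta_k,
\]
where $C=C(d)$.

Suppose that $k\ge k_0$ and $\Omega_k\ge n+m$. Take $r=n+l$, multiply by $e^{k(m-2l)}$, and sum over $0\le l\le m$. We have $2^{-r}r!\le Cn!$. By \eqref{equiv}, $e^{k(m-2l)}N_j(I_k^2)$ is controlled by the norms $|\gamma^{\max(j-l,0)}f|_{k'}$ with $|k'-k|\le2$. Therefore
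\[
e^{pk}|\gamma^{n-1}f|_k\le C\sum_{|k'-k|\le2}\Big(\delta|\gamma^nf|_{k'}+n!\sum_{j<n}\frac{|\gamma^jf|_{k'}}{j!}\Big)+Ce^{km}(C\Omega_k)^{n+m}\eta_k.
\]
The left side dominates $|\jb x^p\gamma^{n-1}f|_k$ up to a constant depending on $d$ and $p$. Now take the $\ell^2$ norm over these $k$. The last terms contribute at most $C_\delta^nn!$, since $s^ne^{-cs}\le c^{-n}n!$.

On the rest of $\R^d$ we have $\jb x^p\le C_\delta n$, so this region contributes at most $C_\delta nF_{n-1}$. Choosing $\delta$ small proves (i).

(ii) Fix $\sigma\in(0,1]$, and let $I=[y,y+\sigma]$ with $y$ large. Lemma \ref{lem:local}(i) applies with some $h=o(e^{-py})$ and gives
\[
N_0(I)\le(C'hn)^n+Ce^{dy/2}\exp\big(-ae^{p(y-\sigma)}\big),
\]
where $C'$ is independent of $n$ and $y$. Choose $n=\lfloor1/(eC'h)\rfloor$. The first term is then at most $e^{-n}$, which is $O(\exp(-Ae^{py}))$ for every $A$. Summing over $y\in\sigma\mathbb N$ gives $e^{a'|x|^p}f\in L^2$ whenever $a'<ae^{-2p\sigma}$, and $\sigma$ is arbitrary.
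\end{proof}

The relation between $p$ and $q$ enters through the following lemma.

\begin{lemma}\label{lem:split}
Let $1/p+1/q=1$. There are bounded operators $P_0,P_1$ on $\H$ with $P_0+P_1=I$ such that, for every letter $\gamma$ and $f\in\S$,
\[
\|P_0\gamma f\|_\H\le C\|\jb x^pf\|_\H,\qquad\|P_1\gamma f\|_\H\le C\|\jb D^qf\|_\H.
\]
\end{lemma}

\begin{proof}
Let $S^{r,s}$ be the class of symbols with $|\partial_x^\nu\partial_\xi^{\nu'}\psi|\lesssim\jb x^{r-|\nu|}\jb\xi^{s-|\nu'|}$. We use two standard facts \cite{NR}. Operators in $\Op S^{0,0}$ are bounded on every weighted Sobolev space $\jb x^{-i}H^j$, hence on $\H$. If $\psi\in S^{r,s}$ and $\psi'\in S^{r',s'}$, then $\Op(\psi)\Op(\psi')-\Op(\psi\psi')\in\Op S^{r+r'-1,s+s'-1}$.

Take a smooth $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi=\zeta(\jb\xi^q/\jb x^p)\in S^{0,0}$, $P_0=\Op(\psi)$ and $P_1=I-P_0$. A letter $\gamma$ has a symbol $\sigma_\gamma\in S^{1,1}$. On $\supp\psi$ we have $\jb x\jb\xi\lesssim\jb x^{1+p/q}=\jb x^p$. Hence $\psi\sigma_\gamma\jb x^{-p}\in S^{0,0}$, and so $P_0\gamma\jb x^{-p}\in\Op S^{0,0}$. On $\supp(1-\psi)$ we have $\jb x\jb\xi\le\jb\xi^q$, and in the same way $P_1\gamma\jb D^{-q}\in\Op S^{0,0}$.
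\end{proof}

We now pass to space-time. Let $L=i\partial_t+\Delta$. For a function $v(t,x)$, put
\[
v_0=e^{i|x|^2/4}v(0),\qquad v_1=e^{-i|x|^2/4}v(1).
\]
The operator
\[
\U f(x)=e^{-i|x|^2/4}e^{i\Delta}\big(e^{-i|\cdot|^2/4}f\big)(x)=(4\pi i)^{-d/2}\int e^{-ix\cdot y/2}f(y)\,dy
\]
is a Fourier transform. It anticommutes with $\gamma_0$ and commutes with the $\gamma_{ij}$. Duhamel's formula reads
\begin{equation}\label{duhamel}
\U^{-1}v_1=v_0-ie^{i|x|^2/4}\int_0^1e^{-it\Delta}Lv(t)\,dt.
\end{equation}

To the letter $\gamma_0$ we associate the operator $\Gamma=Z$ of \eqref{Z}, and to $\gamma_{ij}$ we associate $\Gamma=\gamma_{ij}$. Setting $t=0$ and $t=1$ in \eqref{Z} gives
\begin{equation}\label{slices}
(\Gamma v)_0=\gamma v_0,\qquad(\Gamma v)_1=\pm\gamma v_1,\qquad\U^{-1}(\Gamma v)_1=\gamma\,\U^{-1}v_1,
\end{equation}
with the minus sign exactly for $\gamma_0$.

\begin{lemma}\label{lem:twotime}
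Let $1/p+1/q=1$ and $V_1,V_2\in C([0,1];\S)$. There is a constant $C_0$ with the following property. If $v\in C^\infty([0,1];\S)$, $w=\Gamma v$ and $G=Lw-V_1w-V_2\overline w$, then
\[
\sup_t\|w\|_\H\le C_0\Big(\|\jb x^pv_0\|_\H+\|\jb x^qv_1\|_\H+\sup_t\|G\|_\H\Big).
\]
\end{lemma}

\begin{proof}
Write $\mathsf G=\sup_t\|G\|_\H$. The local smoothing estimate \cite{CS}, summed over unit cubes, gives $\|\jb x^{-m}e^{it\Delta}f\|_{L^2([0,1];H^{m+1/2})}\le C\|f\|_{H^m}$. Together with Duhamel's formula and Gronwall's inequality, it yields
\begin{gather}
\sup_t\|w\|_\H+\|\jb x^{-m}w\|_{L^2_tH^{m+1/2}}\le C(\|w_0\|_\H+\mathsf G),\label{energy}\\
\sup_t\|w\|\le C(\|w_0\|+\mathsf G)\le C(\|v_0\|_\H+\mathsf G).\notag
\end{gather}
The last step uses $w_0=\gamma v_0$ and $m\ge2$.

Multiplication by $\jb x^mV_j$ maps $H^m$ to $\H$. Interpolating $H^m$ between $L^2$ and $H^{m+1/2}$, we obtain for every $\delta>0$
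\[
\|Lw\|_{L^1_t\H}\le C\|\jb x^{-m}w\|_{L^2_tH^m}+\mathsf G\le\delta\|w_0\|_\H+C_\delta(\|v_0\|_\H+\mathsf G).
\]
By \eqref{duhamel}, $w_0=\U^{-1}w_1-r$ with $\|r\|_\H\le C\|Lw\|_{L^1_t\H}$. Hence \eqref{slices} gives
\[
w_0=P_0w_0+P_1w_0=P_0\gamma v_0+P_1\gamma\,\U^{-1}v_1-P_1r.
\]
Since $\jb D^q\U^{-1}=\U^{-1}\jb{x/2}^q$, Lemma \ref{lem:split} shows that
\[
\|w_0\|_\H\le C\delta\|w_0\|_\H+C_\delta\big(\|\jb x^pv_0\|_\H+\|\jb x^qv_1\|_\H+\mathsf G\big).
\]
We absorb the first term on the right and apply \eqref{energy}.
\end{proof}

\section{Proof of Theorems \ref{thm:transfer} and \ref{thm:unique}}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
The equation shows that $u\in C^\infty([0,1];\S)$. Let
\[
A_n=\Big(\sum_{|W|=n}\sup_t\|\Gamma_Wu(t)\|_\H^2\Big)^{1/2},\qquad c_n=\frac{A_n}{n!}.
\]
These numbers are finite. We shall prove that $c_n$ grows at most exponentially.

\medskip
\noindent\textit{Step 1. Commuting the fields with the equation.}
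The operators $J_\tau=x+2i(t-\tau)\nabla$ commute with $L$, and expanding the product gives
\[
Z=\frac i4(J_0\cdot J_1+J_1\cdot J_0)+2it(t-1)L.
\]
Consequently $LZ=(Z+2\theta)L$, where $\theta=1-2t$. The rotations commute with $L$.

Let $\Pi=\phi_1\overline{\phi_2}\,\phi_3\cdots\phi_{2k+1}$, with $k$ conjugated factors. If we apply $Z$ to each $\phi_i$ in turn and add the results, we get $Z\Pi+kd\theta\Pi$, because the terms $\frac i2|x|^2$ cancel in pairs. So $Z+2\theta$ obeys the Leibniz rule on $\kappa(t)\Pi$. It acts on each $\phi_i$ by $Z$ and on $\kappa$ by
\[
Y_k=2t(1-t)\partial_t+(2-kd)\theta.
\]
The rotations obey the same rule and annihilate $\kappa$. Cauchy's estimates on $j$ nested complex neighbourhoods of $[0,1]$ give $\sup|Y_k^j\kappa_k|\le C^{j+1}j!$.

Now let $|W|=n\ge1$ and $w=\Gamma_Wu$. Then $Lw$ is a sum over all ways of distributing the $n$ letters among the $2k+2$ factors of $\kappa_k|u|^{2k}u$. The terms in which one factor $u$ or $\overline u$ receives every letter add up to $V_1w+V_2\overline w$, where
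\[
V_1=\sum_k(k+1)\kappa_k|u|^{2k},\qquad V_2=\sum_kk\,\kappa_k|u|^{2k-2}u^2.
\]
Let $G_W$ be the sum of the other terms. There are $n!/\prod j_i!$ distributions with prescribed sizes $j_0,\dots,j_{2k+1}$. Since $\H$ is an algebra,
\[
\Big(\sum_{|W|=n}\sup_t\|G_W\|_\H^2\Big)^{1/2}\le C\,n!\,Q_n,\qquad Q_n=\sum_k\sum C^{j_0}c_{j_1}\cdots c_{j_{2k+1}}.
\]
The inner sum is over $j_0+\dots+j_{2k+1}=n$ with $j_i<n$ for all $i\ge1$.

\medskip
\noindent\textit{Step 2. The recursion.}
Apply Lemma \ref{lem:twotime} to $v=\Gamma_{W'}u$, for each word $W'$ of length $n-1$ and each $\Gamma$. By \eqref{slices},
\[
A_n\le C\big(\|\jb x^p\gamma^{n-1}u_0\|_\H+\|\jb x^q\gamma^{n-1}u_1\|_\H+n!\,Q_n\big),
\]
with $C$ independent of $n$. Also by \eqref{slices}, $\|\gamma^ju_0\|_\H+\|\gamma^ju_1\|_\H\le CA_j$ for all $j$.

We now use Lemma \ref{lem:sampling}(i) for $(u_0,\Lambda,p)$ and for $(u_1,M,q)$, with $\eps$ so small that the terms containing $A_n$ can be absorbed. This gives a constant $K\ge1$ such that
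\begin{equation}\label{recursion}
c_n\le K^n+K\sum_{j<n}c_j+KQ_n
\end{equation}
for $n\ge m$. After enlarging $K$, the inequality holds for all $n\ge1$.

\medskip
\noindent\textit{Step 3. A majorant.}
Let $\Phi_N(z)=\sum_{n=1}^Nc_nz^n$ and $\Phi_0=0$. Each term of $Q_n$ has $j_0\ge1$, or else has at least two positive indices among $j_1,\dots,j_{2k+1}$. Multiply \eqref{recursion} by $z^n$ and sum over $n\le N$. We find $z_0>0$ and $K'\ge1$, independent of $N$, such that
\[
\Phi_N(z)\le K'\big(z+\Phi_{N-1}(z)^2\big)\qquad\text{if }0<z\le z_0\text{ and }\Phi_{N-1}(z)\le1.
\]
Take $z=\min(z_0,(2K')^{-2})$. By induction, $\Phi_N(z)\le1/(2K')$ for every $N$. Hence $A_n\le C^{n+1}n!$.

\medskip
\noindent\textit{Step 4. Conclusion.}
Lemma \ref{lem:sampling}(ii) now gives $e^{a'|x|^p}u(0)\in L^2$ for $a'<a$, and $e^{b'|x|^q}u(1)\in L^2$ for $b'<b$. We finish with \cite[Lemma 1.2]{KOR}. For a Schwartz function $f$ and a weight $\varpi\ge1$ with convex sublevel sets, it states that $\varpi f\in L^2$ implies $|f|\le C_\eps\varpi^{-(1-\eps)}$ for every $\eps>0$.
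\end{proof}

To treat solutions of finite regularity we recall how weights propagate. For $s>0$ and $\tau\in\{0,1\}$, let
\[
\|v\|_{s,\tau,t}=\|\jb x^se^{i(\tau-t)\Delta}v\|.
\]
This quantity is constant along free solutions. For $t\ne\tau$ it is comparable to
\begin{equation}\label{chirp}
\big\|\jb{2(t-\tau)D}^s\big(e^{-i|x|^2/4(t-\tau)}v\big)\big\|.
\end{equation}
We use the Moser estimate $\|fg\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_\infty+\|f\|_\infty\|g\|_{H^s}$; see \cite[Chapter 2]{BCD}. After a dilation, and by gauge invariance, it gives uniformly in $t$
\begin{equation}\label{moser}
\|\phi_1\overline{\phi_2}\,\phi_3\cdots\phi_{2k+1}\|_{s,\tau,t}\le C\sum_i\|\phi_i\|_{s,\tau,t}\prod_{j\ne i}\|\phi_j\|_\infty.
\end{equation}
Suppose that $u\in C([0,1];H^{m_0})$ solves \eqref{NLS} and $\jb x^su(\tau)\in L^2$. By \eqref{moser}, the Picard iterates stay bounded in $\|\cdot\|_{s,\tau,t}$ on time intervals whose length depends only on $s$ and on the $H^{m_0}$ norm. Hence $\sup_t\|u(t)\|_{s,\tau,t}<\infty$. By \eqref{chirp}, this shows that
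\begin{equation}\label{persist}
\jb x^su_0\in L^2\ \Longrightarrow\ u_1\in H^s,\qquad\jb x^su_1\in L^2\ \Longrightarrow\ u_0\in H^s.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We begin with the second assertion. Condition \eqref{samples} holds for all $a$ and $b$, so Theorem \ref{thm:transfer} gives the corresponding decay on all of $\R^d$. The potential $V=-\sum\kappa_k|u|^{2k}$ is bounded and tends to zero at infinity, uniformly in $t$. Theorem A then gives $u\equiv0$.

For the first assertion, choose conjugate exponents $p'<p$ and $q'<q$. The sets satisfy the $o$ conditions with $p'$ and $q'$. It therefore suffices to show that $u\in C([0,1];\S)$. Replacing $u(t)$ by $\overline{u(1-t)}$ if necessary, we may assume $p\ge q$. Then $p>2$ and $(p-1)(q-1)>1$.

Let $f\in H^s$, $s\ge m_0$, vanish on $\Lambda$. Apply Lemma \ref{lem:net}, with $\eta=0$, to a smooth cutoff of $f$ to the annulus $|x|\approx R$. It gives
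\[
\|f\|_{L^2(R\le|x|\le2R)}\le CR^{(1-p)s}\|f\|_{H^s}
\]
for large $R$. Thus $\jb x^{s'}f\in L^2$ for all $s'<(p-1)s$. The same holds with $M$ and $q$.

In particular, $\jb x^su_0\in L^2$ for some $s>m_0$ with $(q-1)s>m_0$. For any such $s$, \eqref{persist} gives $u_1\in H^s$. So $\jb x^{s'}u_1\in L^2$ for $m_0\le s'<(q-1)s$. Then $u_0\in H^{s'}$, and hence $\jb x^{s''}u_0\in L^2$ for every $s''<(p-1)(q-1)s$. Iterating, we see that $u_0$ and $u_1$ have moments of all orders.

All the norms $\|u(t)\|_{s,0,t}$ and $\|u(t)\|_{s,1,t}$ are therefore bounded on $[0,1]$. This means that $e^{i|x|^2/4}e^{-it\Delta}u(t)$ and its Fourier transform have bounded moments of all orders. So $u(t)$ is bounded in $\S$, and continuity in $\S$ follows by interpolation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hardy}]
Part (1) follows from Theorem \ref{thm:transfer} and Theorem A. For part (2), shift the time interval to $[-T/2,T/2]$ and apply the lens transform
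\[
\widetilde u(t,x)=(1+4t^2)^{-d/4}e^{\frac{it|x|^2}{1+4t^2}}\,u\Big(\frac{\arctan2t}2,\frac x{\sqrt{1+4t^2}}\Big),\qquad|t|\le\frac{\tan T}2.
\]
The function $\widetilde u$ solves \eqref{NLS} on an interval of length $\tan T$, with the analytic coefficient $\kappa(1+4t^2)^{kd/2-1}$. At the endpoints it satisfies \eqref{samples} on dilates of $\Lambda$ and $M$, with rates $a\cos^2T$ and $b\cos^2T$. Since $16\tan^2T\cos^4T=4\sin^2(2T)$, part (1) applies.
\end{proof}

\section{On the sharpness of Theorem \ref{thm:unique}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $s_0=pd$ and $s_1=qd$, so that $s_0=(p-1)s_1$ and $s_1=(q-1)s_0$. Define $X$ by
\[
\|f\|_X=\|\jb x^{s_0}f\|+\|f\|_{H^{s_1}}.
\]
The map $\U$ takes $X$ onto the analogous space with $s_0$ and $s_1$ interchanged.

\medskip
\noindent\textit{Step 1. Small solutions.}
Consider the norm $\|v\|_{s_0,0,t}+\|v\|_{s_1,1,t}$. By \eqref{chirp} it controls $\|v\|_\infty$ uniformly in $t$: use the first term for $t\ge1/2$ and the second for $t\le1/2$. It is comparable to $\|e^{i|x|^2/4}e^{-it\Delta}v\|_X$.

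By \eqref{moser} and the contraction principle, each small $f\in X$ gives a solution of \eqref{NLS} on $[0,1]$ with $u_0=f$. It lies in $C([0,1];H^{m_0})$, since $s_0,s_1>m_0$. Moreover, \eqref{duhamel} gives $u_1=\U(f+\mathcal N(f))$, where $\mathcal N$ is odd and
\begin{equation}\label{lipschitz}
\|\mathcal N(f)-\mathcal N(g)\|_X\le C(\|f\|_X+\|g\|_X)^2\|f-g\|_X.
\end{equation}

\medskip
\noindent\textit{Step 2. Interpolation at the distant points.}
Let $K\ge1$ be a large constant, and put $\delta_\lambda=K|\lambda|^{1-p}$ and $\delta_\mu=K|\mu|^{1-q}$. Remove finitely many points from $\Lambda$ and $M$, say $N-1$ in all. We can do this so that the remaining points lie outside the ball of radius $2$, have radii $\delta_\lambda,\delta_\mu\le1$, and the balls $B(\lambda,\delta_\lambda)$ are disjoint, as are the balls $B(\mu,\delta_\mu)$. The hypothesis on $\Lambda$ leaves room to add $N$ new distant points to it while keeping these properties. Call the resulting sets $\Lambda'$ and $M'$.

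Let $T_0$ and $T_1$ denote restriction to $\Lambda'$ and $M'$, with values in the sequence spaces normed by
\[
\|c\|_0^2=\sum_{\Lambda'}|\lambda|^{2s_0+(1-p)d}|c_\lambda|^2,\qquad\|c\|_1^2=\sum_{M'}|\mu|^{2s_1+(1-q)d}|c_\mu|^2.
\]
For a $\delta$-separated set $P$, Sobolev embedding and scaling give
\[
\delta^d\sum_P|G|^2\le C\big(\|G\|^2+\delta^{2s_0}\|G\|_{H^{s_0}}^2\big).
\]
Apply this to the pieces of a smooth dyadic partition of $g$, with $\delta\approx\vartheta\,2^{j(1-q)}$ on $|x|\approx2^j$. Summing over $j$, we obtain
\begin{equation}\label{trace}
\|T_1g\|_1\le C\vartheta^{-d/2}\big(\|\jb x^{s_1}g\|+\vartheta^{s_0}\|g\|_{H^{s_0}}\big),\qquad0<\vartheta\le1.
\end{equation}
The symmetric inequality holds for $T_0$. In particular, $\mathcal T=(T_0,T_1\U)$ is bounded on $X$.

Fix $\phi\in C_c^\infty(B(0,1))$ with $\phi(0)=1$, and let
\[
E_0c=\sum_{\Lambda'}c_\lambda\,\phi\big((x-\lambda)/\delta_\lambda\big).
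\]
Then $T_0E_0=I$. As the supports are disjoint, $\|E_0c\|_{H^s}^2\le C\sum|c_\lambda|^2\delta_\lambda^{d-2s}$ for integers $s\ge0$, and hence for all $s\ge0$ by interpolation. Therefore
\[
\|\jb x^{s_0}E_0c\|\le CK^{d/2}\|c\|_0,\qquad\|E_0c\|_{H^{s_1}}\le CK^{d/2-s_1}\|c\|_0.
\]
Use \eqref{trace} with $g=\U E_0c$ and $\vartheta=K^{1-q}$, so that $\vartheta^{s_0}=K^{-s_1}$. This gives
\[
\|T_1\U E_0c\|_1\le CK^{-qd/2}\|c\|_0.
\]
Define $E_1$ in the same way from $M'$. By symmetry, $\|T_0\U^{-1}E_1c\|_0\le CK^{-pd/2}\|c\|_1$.

The constants $C$ depend only on $d$ and $p$. For large $K$, the composition of $\mathcal T$ with $(c,c')\mapsto E_0c+\U^{-1}E_1c'$ is thus within distance $1/2$ of the identity. So $\mathcal T$ has a bounded right inverse $E$.

\medskip
\noindent\textit{Step 3. The nonlinear problem and the removed points.}
Identify $z\in\C^N$ with the sequence on $\Lambda'$ that equals $z$ at the $N$ new points and vanishes elsewhere. By \eqref{lipschitz}, for small $z$ the equation
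\[
f=E\big(z,-T_1\U\mathcal N(f)\big)
\]
has a unique small solution $f_z$, which is odd and continuous in $z$. The corresponding solution of \eqref{NLS} satisfies $T_0u_0=z$ and $T_1u_1=0$. It is therefore nonzero for $z\ne0$, and it vanishes at all points of $\Lambda$ and $M$ except possibly the $N-1$ removed ones.

Its values at those points define an odd continuous map from a small sphere in $\C^N$ to $\C^{N-1}$. By the Borsuk--Ulam theorem, this map has a zero.
\end{proof}

\begin{remark}
Two questions are not settled here. The first concerns the line $1/p+1/q=1$. There we prove uniqueness for Schwartz solutions when the normalised gaps tend to zero, and non-uniqueness when they tend to infinity. We do not find the critical constant, which for the free equation in dimension one is known from \cite{KNS}. Our radius of analyticity depends on the solution, and we do not know whether the linear constant persists for large solutions.

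The second concerns two solutions that agree on $\{0\}\times\Lambda$ and $\{T\}\times M$. We have only compared a solution with zero. The difference of two solutions satisfies an equation whose coefficients need not be analytic along $Z$, so our argument does not apply to it.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Adve} A. Adve, \emph{Density criteria for Fourier uniqueness phenomena in $\R^d$}, arXiv:2306.07475.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BHK} A. de Bouard, N. Hayashi and K. Kato, \emph{Gevrey regularizing effect for the (generalized) Korteweg--de Vries equation and nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995).
\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988).
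\bibitem{EKPV1} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{The sharp Hardy uncertainty principle for Schr\"odinger evolutions}, Duke Math. J. 155 (2010).
\bibitem{EKPV2} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Uncertainty principle of Morgan type and Schr\"odinger evolutions}, J. London Math. Soc. 83 (2011).
\bibitem{Hardy} G. H. Hardy, \emph{A theorem concerning Fourier transforms}, J. London Math. Soc. 8 (1933).
\bibitem{HK} N. Hayashi and K. Kato, \emph{Analyticity in time and smoothing effect of solutions to nonlinear Schr\"odinger equations}, Comm. Math. Phys. 184 (1997).
\bibitem{Hedenmalm} H. Hedenmalm, \emph{Heisenberg's uncertainty principle in the sense of Beurling}, J. Anal. Math. 118 (2012).
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1990.
\bibitem{JPR} T. S. Jensen, D. Pilod and J. P. G. Ramos, \emph{Discrete unique continuation for Schr\"odinger equations}, arXiv:2611.17073.
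\bibitem{KR} C. Kehle and J. P. G. Ramos, \emph{Uniqueness of solutions to nonlinear Schr\"odinger equations from their zeros}, Ann. PDE 8 (2022).
\bibitem{KNS} A. Kulikov, F. Nazarov and M. Sodin, \emph{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.
\bibitem{KOR} A. Kulikov, L. Oliveira and J. P. G. Ramos, \emph{On Gaussian decay rates of harmonic oscillators and equivalences of related Fourier uncertainty principles}, arXiv:2202.11193.
\bibitem{LL} C. Laurent and C. Loyola, \emph{Global propagation of analyticity and unique continuation for semilinear waves}, preprint, 2024.
\bibitem{Lysen} T. K. Lysen, \emph{A discrete Hardy uncertainty principle}, arXiv:2605.03679.
\bibitem{Morgan} G. W. Morgan, \emph{A note on Fourier transforms}, J. London Math. Soc. 9 (1934).
\bibitem{NR} F. Nicola and L. Rodino, \emph{Global Pseudo-Differential Calculus on Euclidean Spaces}, Birkh\"auser, 2010.
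\bibitem{RR} D. Radchenko and J. P. G. Ramos, \emph{Sharp Gaussian decay for the one-dimensional harmonic oscillator}, arXiv:2305.18546.
\bibitem{RV} D. Radchenko and M. Viazovska, \emph{Fourier interpolation on the real line}, Publ. Math. Inst. Hautes \'Etudes Sci. 129 (2019).
\bibitem{RS} J. P. G. Ramos and M. Sousa, \emph{Fourier uniqueness pairs of powers of integers}, J. Eur. Math. Soc. 24 (2022).
\bibitem{ST} M. Saucedo and S. Tikhonov, \emph{Subcritical Fourier uncertainty principles}, arXiv:2404.07375.
\bibitem{SVW} C. Shubin, R. Vakilian and T. Wolff, \emph{Some harmonic analysis questions suggested by Anderson--Bernoulli models}, Geom. Funct. Anal. 8 (1998).
\end{thebibliography}
\end{document}
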